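\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\fv}{fvs}
\DeclareMathOperator{\ex}{ex}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{The integrality gap of feedback vertex sets in planar digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

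\begin{abstract}
For a digraph $D$, write $\fv(D)$ for the least number of vertices meeting every directed cycle, and $\fv^*(D)$ for its fractional relaxation. We determine the supremum of $\fv(D)/\fv^*(D)$ over planar digraphs, a problem that goes back to Goemans and Williamson (1998). We prove that $\fv(D)\le 2\fv^*(D)$, even when the vertices carry arbitrary non-negative weights. The best previous constant was $\frac{12}{5}$ (Berman and Yaroslavtsev, 2012). The bound holds for every uncrossable family of cycles in a planar graph, so it also covers odd cycle transversals, subset feedback vertex sets and vertex multicuts in fully planar instances. For a strongly connected plane digraph with $k$ directed faces, the constant improves to $2-\frac2k$.

In the other direction, we show that $2-\frac2k$ is attained by a weighted digraph for every $k\ge2$. Without weights, the ratio comes arbitrarily close to $2$ on planar digraphs of arbitrarily large digirth.

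The supremum is therefore exactly $2$, with or without weights. The value conjectured by Goemans and Williamson for the unweighted case was $\frac32$.
\end{abstract}

\section{Introduction}

A set of vertices of a digraph $D$ is a \emph{feedback vertex set} if it meets every directed cycle. We write $\fv(D)$ for the least size of such a set. A \emph{fractional feedback vertex set} is a function $x\colon V(D)\to\Rp$ whose sum over each directed cycle is at least $1$, and $\fv^*(D)$ is the minimum of $\sum_v x(v)$ over these functions. Given weights $w\colon V(D)\to\Rp$, the parameters $\fv_w(D)$ and $\fv^*_w(D)$ are defined in the same way, each vertex $v$ being counted with weight $w(v)$. By linear programming duality, $\fv^*(D)$ is also the maximum value of a fractional packing of directed cycles. Hence
\[
\nu(D)\le \fv^*(D)\le \fv(D),
\]
where $\nu(D)$ is the maximum number of vertex-disjoint directed cycles.

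Seymour~\cite{Sey95} proved that $\fv=O(\fv^*\log\fv^*\log\log\fv^*)$, and that the ratio $\fv/\fv^*$ is unbounded in general. Planar digraphs behave much better. If one deletes arcs instead of vertices, then the theorem of Lucchesi and Younger~\cite{LY78} shows that the three corresponding parameters are equal. This fails for vertices: replacing each edge of $K_4$ by two opposite arcs gives $\fv=3$ and $\fv^*=2$. The following conjecture, which we state as in~\cite{ELM17}, says that no planar digraph has a larger ratio.

\begin{conjecture}[Goemans and Williamson, 1998~\cite{GW98}]\label{conj:GW}
Every planar digraph $D$ satisfies $\fv(D)\le\frac32\fv^*(D)$.
\end{conjecture}

Table~\ref{tab:known} lists earlier upper bounds on the ratios between the three parameters. Each bound in the last row is the corresponding bound in the second row multiplied by $\frac{12}{5}$.

\begin{table}[htbp]
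\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Ratio & Earlier bounds & Best known bound\\
\hline
$\fv/\fv^*$ & $3$~\cite{GW98} & $\frac{12}{5}$~\cite{BY12}\\
\hline
$\fv^*/\nu$ & $15.95$~\cite{CEM17}, $5$~\cite{STV23} & $\frac{20+\sqrt{130}}{9}<3.49$~\cite{Sch24}\\
\hline
$\fv/\nu$ & $38.28$~\cite{CEM17,BY12}, $12$~\cite{STV23} & $8.38$~\cite{Sch24}\\
\hline
\end{tabular}
\caption{Known upper bounds for planar digraphs.}\label{tab:known}
\end{table}

\subsection{Upper bounds}

The best known bounds hold in a more general setting. Let $\C$ be a family of cycles of a graph $G$. A \emph{transversal} of $\C$ is a set of vertices meeting every cycle of $\C$. A \emph{fractional transversal} is a function $x\colon V(G)\to\Rp$ whose sum over each cycle of $\C$ is at least $1$. We denote their minimum weights by $\tau_w(\C)$ and $\tau^*_w(\C)$, and omit $w$ when all weights are $1$.

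An \emph{ear} of a cycle $C$ is a path with two distinct ends on $C$ that shares no other vertex and no edge with $C$. The family $\C$ is \emph{uncrossable}~\cite{GW98,STV23} if the following holds for all $C,C'\in\C$ and every ear $P'$ of $C$ contained in $C'$: one of the two paths $P$ of $C$ between the ends of $P'$ satisfies
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $P+P'\in\C$, and
\item\label{U2} $(C-P)+(C'-P')$ contains a cycle of $\C$.
\end{enumerate}
Here $+$ and $-$ act on edge sets. The directed cycles of a digraph form an uncrossable family. In an undirected graph, so do all cycles, the odd cycles, the cycles meeting a prescribed set of vertices, and the cycles containing exactly one edge of a prescribed set of \emph{demand edges} (see~\cite[Section~2.1]{STV23}).

\begin{theorem}[Berman and Yaroslavtsev, 2012~\cite{BY12}]\label{thm:BY}
Let $\C$ be an uncrossable family of cycles of a planar graph $G$, and let $w\colon V(G)\to\Rp$. Then $\tau_w(\C)\le\frac{12}{5}\tau^*_w(\C)$.
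\end{theorem}

Goemans and Williamson~\cite{GW98} had obtained the constant $3$. They also announced $\frac94$, but an error in that analysis was found in~\cite{BY12}. Both papers give primal-dual algorithms, whose analysis uses only that the transversal returned is minimal for inclusion.

\subsubsection*{Our contributions}

Our main result (Section~\ref{sec:upper}) replaces $\frac{12}{5}$ by the optimal constant. A face of a plane digraph is \emph{directed} if its boundary is a directed cycle. The outer face is counted like any other.

\begin{theorem}\label{thm:digraph}
Let $D$ be a planar digraph and let $w\colon V(D)\to\Rp$. Then
\[
\fv_w(D)\le 2\fv^*_w(D).
\]
If moreover $D$ is strongly connected and has an embedding with at most $k$ directed faces, where $k\ge2$, then $\fv_w(D)\le\left(2-\frac2k\right)\fv^*_w(D)$.
\end{theorem}

The proof does not use \ref{U2}. We call a family $\C$ \emph{ear-closed} if, for all $C,C'\in\C$ and every ear $P'$ of $C$ contained in $C'$, at least one of the two cycles of $C+P'$ that contain $P'$ belongs to $\C$. Every uncrossable family is ear-closed. So is the family of unbalanced cycles of a biased graph~\cite{Zas89}, since by definition no theta subgraph of a biased graph has exactly two balanced cycles.

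\begin{theorem}\label{thm:general}
Let $\C$ be an ear-closed family of cycles of a planar graph $G$, and let $w\colon V(G)\to\Rp$. Then
\[
\tau_w(\C)\le 2\,\tau^*_w(\C).
\]
\end{theorem}

For cycles with exactly one demand edge, this is an approximate max-flow min-multicut theorem. If the supply and demand edges together form a planar graph with capacities on the vertices, then the minimum capacity of a vertex multicut is at most twice the maximum value of a multiflow.

Let $\nu(\C)$ be the maximum number of vertex-disjoint cycles of $\C$. Schlomberg~\cite{Sch24} proved that $\tau^*(\C)\le\frac{20+\sqrt{130}}{9}\nu(\C)$ for every uncrossable family in a planar graph. Multiplying this by Theorem~\ref{thm:general} lowers the Erd\H{o}s--P\'osa constant $8.38$ of Table~\ref{tab:known}.

\begin{corollary}\label{cor:EP}
Every uncrossable family $\C$ of cycles of a planar graph satisfies $\tau(\C)\le 6.98\,\nu(\C)$. In particular, $\fv(D)\le 6.98\,\nu(D)$ for every planar digraph $D$.
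\end{corollary}

Smaller constants are known for two undirected families: $3$ for all cycles~\cite{CFS12,MYZ13} and $4$ for odd cycles~\cite{PS25}.

\subsection{Lower bounds}

For undirected graphs with weights, the constant $2$ cannot be improved, as the following standard example shows. In $K_{2,k}$, give weight $1$ to the vertices of the part of size $k$, and a large weight to the other two. The family of all cycles then has $\tau_w=k-1$ and $\tau_w^*=\frac k2$. Conjecture~\ref{conj:GW} predicts that nothing similar happens in unweighted planar digraphs.

\subsubsection*{Our contributions}

In Section~\ref{sec:lower} we show that both parts of Theorem~\ref{thm:digraph} are sharp, and that the first remains sharp without weights.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $g\ge3$ be integers.
\begin{enumerate}[(i)]
\item\label{itm:weighted} There are a strongly connected plane digraph $D$ with exactly $k$ directed faces and weights $w$ such that $\fv_w(D)=k-1$ and $\fv_w^*(D)=\frac k2$.
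\item\label{itm:unweighted} There is a planar digraph $D$ of digirth at least $g$ such that $\fv(D)=k-1$ and $\fv^*(D)=\frac k2$.
\end{enumerate}
\end{theorem}

For $k\ge5$, item~\ref{itm:unweighted} contradicts Conjecture~\ref{conj:GW}. Together with Theorem~\ref{thm:digraph}, it gives
\[
\sup\left\{\frac{\fv(D)}{\fv^*(D)}\;\middle|\; D\text{ is a planar digraph with a directed cycle}\right\}=2 .
\]
Table~\ref{tab:new} compares our bounds with the previous ones.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c||c|}
\hline
Ratio & Old upper bound & New upper bound & Optimal\\
\hline
$\fv/\fv^*$ and $\fv_w/\fv_w^*$ & $\frac{12}{5}$~\cite{BY12} & $2$ & yes\\
\hline
$\tau/\tau^*$ and $\tau_w/\tau^*_w$, uncrossable families & $\frac{12}{5}$~\cite{BY12} & $2$ & yes\\
\hline
$\fv/\nu$ & $8.38$~\cite{Sch24} & $6.98$ & not claimed\\
\hline
\end{tabular}
\caption{Old and new bounds in planar graphs and digraphs.}\label{tab:new}
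\end{table}

\subsection*{Definitions and notations}

Graphs and digraphs are finite and loopless. Parallel edges are allowed, and two of them form a cycle of length $2$. Directed cycles of a digraph are regarded as cycles of its underlying graph, and the \emph{digirth} is the least length of a directed cycle. A \emph{plane} graph is a graph embedded in the sphere. We identify its subgraphs with their drawings.

Removing a cycle $C$ from the sphere leaves two open discs, the \emph{sides} of $C$. If $\Delta$ is one of them, we write $\partial\Delta=C$ and $\overline\Delta=\Delta\cup C$. A \emph{disc of $\C$} is a side of a cycle of $\C$. It is \emph{minimal} if it contains no other disc of $\C$. We denote by $\M(\C)$ the set of minimal discs of $\C$.

For a subgraph $H$ of $G$, the family $\C[H]$ consists of the cycles of $\C$ contained in $H$. If $\C$ is ear-closed, then so is $\C[H]$. Given a transversal $S$ of $\C$ and a vertex $v\in S$, a \emph{private cycle} of $v$ is a cycle $C\in\C$ with $V(C)\cap S=\{v\}$. If $S$ is minimal for inclusion, then each of its vertices has a private cycle.

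For functions $w,x$ on $V(G)$ and a set $S\subseteq V(G)$, we write $w(S)=\sum_{v\in S}w(v)$ and $\scal wx=\sum_{v}w(v)x(v)$. Finally, $a^+=\max(a,0)$.

\section{Upper bounds: decomposable transversals}\label{sec:upper}

\subsection{Outline of the section}

We prove the following refinement of Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:refined}
Let $k\ge2$, and let $\C$ be an ear-closed family of cycles of a plane graph $G$ with $|\M(\C)|\le k$. For every $w\colon V(G)\to\Rp$ and every fractional transversal $x$ of $\C$,
\[
\tau_w(\C)\le\left(2-\frac2k\right)\scal wx .
\]
\end{theorem}

As in the algorithm of Goemans and Williamson~\cite{GW98}, we lower the weights uniformly along the boundaries of the minimal discs. The resulting constant is governed by the average number of vertices of a transversal on these boundaries. For transversals that are minimal for inclusion, the analysis of~\cite{GW98} bounds this average by $3$. We show that whenever the average is too large, the transversal splits into parts that can be bounded separately by induction.

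\begin{definition}[Decomposable transversal]\label{def:decomposable}
Let $S$ be a transversal of $\C$. For $Q\subseteq S$, let
\[
\C_Q=\{C\in\C \mid V(C)\cap S\subseteq Q\}=\C[G-(S\setminus Q)],
\]
and let $V_Q$ be the set of vertices that lie on a cycle of $\C_Q$. We say that $S$ is \emph{decomposable} if it has a partition into $p\ge2$ non-empty parts $Q_1,\dots,Q_p$ such that $V_{Q_1},\dots,V_{Q_p}$ are pairwise disjoint.
\end{definition}

A cycle that meets several parts belongs to none of the families $\C_{Q_i}$, so the definition places no condition on it.

\begin{proposition}\label{prop:count}
Let $\C$ be a non-empty ear-closed family of cycles of a plane graph, and let $S$ be a transversal of $\C$ that is not decomposable. Then
\[
\sum_{\Delta\in\M(\C)}|S\cap\partial\Delta|\le 2\,|\M(\C)|-2 .
\]
\end{proposition}

Section~\ref{sec:discs} collects the basic facts on minimal discs and derives Theorem~\ref{thm:digraph} from Theorem~\ref{thm:refined}. In Section~\ref{sec:weights} we prove Theorem~\ref{thm:refined} assuming Proposition~\ref{prop:count}. The proposition follows from a lower and an upper bound on a quantity that we call the surplus of $S$. These are proved in Sections~\ref{sec:surplus} and~\ref{sec:euler} respectively.

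\subsection{Minimal discs: proof of Theorem~\ref{thm:digraph}}\label{sec:discs}

For uncrossable families, the next lemma is essentially due to Goemans and Williamson~\cite{GW98}. We include a proof since we only assume \ref{U1}.

\begin{lemma}\label{lem:discs}
Let $\C$ be a non-empty ear-closed family of cycles of a plane graph $G$.
\begin{enumerate}[(i)]
\item\label{itm:empty} A disc of $\C$ is minimal if and only if it is disjoint from every cycle of $\C$.
\item\label{itm:disjoint} The minimal discs of $\C$ are pairwise disjoint, and there are at least two of them.
\item\label{itm:monotone} For every subgraph $H$ of $G$, we have $|\M(\C[H])|\le|\M(\C)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{itm:empty} Let $\Delta$ be a side of $C\in\C$. Suppose first that $\Delta$ meets no cycle of $\C$, and let $\Delta'\subseteq\Delta$ be a disc of $\C$. Then $\partial\Delta'\subseteq\overline\Delta\setminus\Delta=C$. Hence $\partial\Delta'=C$ and $\Delta'=\Delta$.

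Suppose now that some $C'\in\C$ meets $\Delta$. If $C'$ has at most one vertex on $C$, then $C'\setminus C$ is connected, so $C'\subseteq\overline\Delta$. One side of $C'$ is then contained in $\Delta$, and it differs from $\Delta$ because $\Delta$ meets $C'$. If $C'$ has at least two vertices on $C$, then it contains an ear $P'$ of $C$ drawn in $\overline\Delta$. This ear cuts $\Delta$ into two discs, bounded by the two cycles of $C+P'$ that contain $P'$, and one of these cycles belongs to $\C$. In both cases $\Delta$ is not minimal.

\ref{itm:disjoint} Let $\Delta,\Delta'$ be minimal discs that intersect. The set $\Delta$ is connected and avoids $\partial\Delta'$ by~\ref{itm:empty}, so $\Delta\subseteq\Delta'$ and thus $\Delta=\Delta'$. Moreover, each of the two sides of a cycle of $\C$ contains a minimal disc.

\ref{itm:monotone} We may assume that $\C[H]$ is non-empty. By~\ref{itm:disjoint}, its minimal discs are pairwise disjoint. Each of them is a disc of $\C$, and so contains a minimal disc of $\C$.
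\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph} assuming Theorem~\ref{thm:refined}]
Let $\C$ be the family of directed cycles of $D$, which we may assume to be non-empty. An ear of $C\in\C$ that is contained in a directed cycle is a directed path, say from $y$ to $y'$. Together with the directed path of $C$ from $y'$ to $y$, it forms a directed cycle. Hence $\C$ is ear-closed, and the first statement follows.

If $D$ is strongly connected, then every vertex and every arc lies on a cycle of $\C$. By Lemma~\ref{lem:discs}\ref{itm:empty}, the minimal discs of $\C$ are then exactly the directed faces of $D$. This gives the second statement.
\end{proof}

\subsection{Lowering the weights: proof of Theorem~\ref{thm:refined}}\label{sec:weights}

The argument is a variant of the local-ratio method of Bar-Yehuda and Even~\cite{BE85}. It works with transversals of minimum weight, because of the following property.

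\begin{observation}\label{obs:exchange}
Let $S$ be a transversal of $\C$ of minimum weight for $w\colon V(G)\to\Rp$. Then $w(Q)\le\tau_w(\C_Q)$ for every $Q\subseteq S$.
\end{observation}

\begin{proof}
If $Q'$ is a transversal of $\C_Q$, then $(S\setminus Q)\cup Q'$ is a transversal of $\C$. Hence $w(S)\le w(S)-w(Q)+w(Q')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined} assuming Proposition~\ref{prop:count}]
Fix $k$ and set $\alpha=2-\frac2k$. We use induction on $|\C|$, the case $\C=\emptyset$ being trivial. By Lemma~\ref{lem:discs}\ref{itm:monotone}, the induction hypothesis applies, with any weights, to every family $\C[H]$ other than $\C$.

Let $m=|\M(\C)|\le k$. For a vertex $v$, let $d(v)$ be the number of minimal discs that have $v$ on their boundary. As $x$ is a fractional transversal, we have $\scal dx\ge m$, and thus
\begin{equation}\label{eq:dx}
\alpha\scal dx\ge 2m-\frac{2m}{k}\ge 2m-2 .
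\end{equation}
Set $T=\min\{w(v)/d(v)\mid d(v)>0\}$. For $t\in[0,T]$, the weights $w_t=w-td$ are non-negative. Define
\[
h(t)=\tau_{w_t}(\C)-\alpha\scal{w_t}{x}.
\]
We have to show that $h(0)\le0$.

We first check that $h(T)\le0$. There is a vertex $v$ with $d(v)>0$ and $w_T(v)=0$. It lies on a cycle of $\C$, so by induction $\C[G-v]$ has a transversal of $w_T$-weight at most $\alpha\scal{w_T}{x}$. Adding $v$ gives a transversal of $\C$ of the same weight.

Suppose for a contradiction that $h(0)>0$. The function $h$ is the minimum of the finitely many affine functions
\[
h_S(t)=w_t(S)-\alpha\scal{w_t}{x}=h_S(0)-t\,\bigl(d(S)-\alpha\scal dx\bigr),
\]
where $S$ ranges over the transversals that are minimal for inclusion. Thus $h$ is continuous and piecewise affine, and it has a smallest zero $t_1\in(0,T]$. Choose $t\in[0,t_1)$ and one such transversal $S$ so that $h=h_S$ on $[t,t_1]$. Then $S$ has minimum weight for $w_t$, and
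\begin{equation}\label{eq:positive}
h_S(t)>0=h_S(t_1).
\end{equation}
So $h_S$ has negative slope, and \eqref{eq:dx} yields
\[
\sum_{\Delta\in\M(\C)}|S\cap\partial\Delta|=d(S)>\alpha\scal dx\ge2m-2 .
\]
By Proposition~\ref{prop:count}, $S$ is decomposable. Let $Q_1,\dots,Q_p$ be as in Definition~\ref{def:decomposable}.

For each $i$, a private cycle of a vertex of $S\setminus Q_i$ does not belong to $\C_{Q_i}$, so $\C_{Q_i}\ne\C$. The function equal to $x$ on $V_{Q_i}$ and to $0$ elsewhere is a fractional transversal of $\C_{Q_i}$. Using Observation~\ref{obs:exchange}, the induction hypothesis and the disjointness of the sets $V_{Q_i}$, in this order, we get
\[
w_t(S)=\sum_{i=1}^p w_t(Q_i)\le\sum_{i=1}^p\tau_{w_t}(\C_{Q_i})\le\alpha\sum_{i=1}^p\sum_{v\in V_{Q_i}}w_t(v)x(v)\le\alpha\scal{w_t}{x}.
\]
This says that $h_S(t)\le0$, which contradicts~\eqref{eq:positive}.
\end{proof}

\subsection{The surplus of a transversal: proof of Proposition~\ref{prop:count}}\label{sec:surplus}

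We now measure how strongly a transversal is attached to the rest of the graph.

\begin{definition}[Surplus and excess]\label{def:surplus}
Let $\C$ be a family of cycles of a plane graph $G$, and let $S$ be a transversal of $\C$.
\begin{itemize}
\item For $v\in S$ and a connected component $K$ of $G-S$, let
\[
\mu(v,K)=\begin{cases}
2&\text{if $v$ has a private cycle $C$ with $C-v\subseteq K$,}\\
1&\text{if $v$ has no such cycle but has a neighbor in $K$,}\\
0&\text{if $v$ has no neighbor in $K$.}
\end{cases}
\]
For $Q\subseteq S$, let $\mu(Q,K)=\sum_{v\in Q}\mu(v,K)$.
\item The \emph{surplus} of $Q\subseteq S$ is $\sigma(Q)=\sum_K\bigl(\mu(Q,K)-2\bigr)^+$, where $K$ ranges over the components of $G-S$.
\item The \emph{excess} of $S$ is $\ex(S)=\sum_{\Delta\in\M(\C)}\bigl(|S\cap\partial\Delta|-2\bigr)$.
\end{itemize}
\end{definition}

For a digraph, the components in this definition are those of the underlying undirected graph. Proposition~\ref{prop:count} asserts that $\ex(S)\le-2$.

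\begin{lemma}\label{lem:lower_surplus}
If a non-empty transversal $S$ is not decomposable, then $\sigma(S)\ge2|S|-2$.
\end{lemma}

\begin{proof}
We first show that, for every $Q\subseteq S$ and every component $K$ of $G-S$,
\begin{equation}\label{eq:uses}
V_Q\cap V(K)\ne\emptyset\quad\Longrightarrow\quad\mu(Q,K)\ge2 .
\end{equation}
Let $C\in\C_Q$ contain a vertex $u$ of $K$. Since $C$ meets $S$, the component of $C-S$ containing $u$ is a path $P$, and $P\subseteq K$. The two edges of $C$ leaving $P$ lead to vertices $v,v'\in Q$. If $v\neq v'$, then each of them contributes at least $1$ to $\mu(Q,K)$. If $v=v'$, then $C$ is a private cycle of $v$ with $C-v=P$, so $\mu(v,K)=2$. This proves~\eqref{eq:uses}.

Call a non-empty set $Q\subseteq S$ \emph{dense} if $\sigma(Q)\ge2|Q|-2$. Singletons are dense, so we may choose a partition of $S$ into as few dense sets as possible. Suppose that it has at least two parts. As $S$ is not decomposable, there are two distinct parts $Q,Q'$ and a vertex $u\in V_Q\cap V_{Q'}$. We have $u\notin S$, because $V_Q\cap S\subseteq Q$ and $V_{Q'}\cap S\subseteq Q'$. By~\eqref{eq:uses}, the component $K$ of $G-S$ containing $u$ satisfies $\mu(Q,K)\ge2$ and $\mu(Q',K)\ge2$.

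For all $a,b\ge0$ we have $(a+b-2)^+\ge(a-2)^++(b-2)^+$, and the two sides differ by $2$ when $a,b\ge2$. Summing over the components of $G-S$ gives
\[
\sigma(Q\cup Q')\ge\sigma(Q)+\sigma(Q')+2\ge2|Q\cup Q'|-2 .
\]
So $Q\cup Q'$ is dense, contrary to the choice of the partition. Hence there is only one part, and $S$ is dense.
\end{proof}

The upper bound on the surplus relies on planarity, and holds for every transversal.

\begin{lemma}\label{lem:upper_surplus}
Let $\C$ be a non-empty ear-closed family of cycles of a plane graph $G$ such that every minimal disc of $\C$ is a face of $G$. Then every transversal $S$ of $\C$ satisfies
\[
\ex(S)+\sigma(S)\le2|S|-4 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:count} assuming Lemma~\ref{lem:upper_surplus}]
The statement only depends on $S$ and on the drawing of the cycles of $\C$. We may thus assume that $G$ consists of these cycles and of the vertices of $S$. We may also assume that every vertex $v\in S$ lies on a cycle of $\C$. Indeed, otherwise $S\neq\{v\}$ and $V_{\{v\}}=\emptyset$, so the parts $\{v\}$ and $S\setminus\{v\}$ would show that $S$ is decomposable.

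By Lemma~\ref{lem:discs}\ref{itm:empty}, every minimal disc is now a face of $G$. Lemmas~\ref{lem:lower_surplus} and~\ref{lem:upper_surplus} give $\ex(S)\le(2|S|-4)-(2|S|-2)=-2$.
\end{proof}

\subsection{Cutting along private cycles: proof of Lemma~\ref{lem:upper_surplus}}\label{sec:euler}

We need to know that a private cycle can be pushed to one side of another.

\begin{lemma}\label{lem:reroute}
Let $S$ be a transversal of an ear-closed family $\C$ in a plane graph. Let $C$ and $C'$ be private cycles of two distinct vertices $v$ and $u$ respectively, and let $\Delta$ be the side of $C$ containing $u$. Then $u$ has a private cycle $C''\subseteq\overline\Delta$ that uses the same two edges at $u$ as $C'$.
\end{lemma}

\begin{proof}
Among the private cycles of $u$ contained in $C\cup C'$, choose $C''$ with as few edges outside $C$ as possible. Since $u\notin V(C)$, it uses the same edges at $u$ as $C'$. It suffices to show that $C\cap C''$ is empty or a path, possibly reduced to a vertex. Indeed, $C''\setminus C$ is then a connected set containing $u$, so it lies in $\Delta$.

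Let $R$ be the path $C-v$. As $v\notin V(C'')$, we have $C\cap C''=R\cap C''$. Suppose that this graph is disconnected. Then $R$ contains an ear $P$ of $C''$. The ends of $P$ cut $C''$ into two paths $A$ and $B$, where $u$ is an inner vertex of $B$. The cycle $A+P$ avoids $S$, so it is not in $\C$. Since $\C$ is ear-closed and $P\subseteq C$, the cycle $B+P$ belongs to $\C$. It is a private cycle of $u$ contained in $C\cup C'$. By the choice of $C''$, all edges of $A$ belong to $C$. As $A$ avoids $v$, it is a subpath of $R$ with the same ends as $P$. Hence $A=P$, which is impossible since $P$ has no edge in $C''$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper_surplus}]
We use induction on the number of edges of $G$, and distinguish two cases. The first one does not need the induction hypothesis.

\paragraph{Case 1: every private cycle has a side that is a minimal disc.}\

If $|S|=1$, then $\sigma(S)=0$, and $\ex(S)=-|\M(\C)|\le-2$ by Lemma~\ref{lem:discs}\ref{itm:disjoint}. So assume that $|S|\ge2$.

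We build a graph $B$ from $G$. In each minimal disc $\Delta$, which is a face of $G$, add a vertex $z_\Delta$ adjacent to the vertices of $S\cap\partial\Delta$. Contract each component $K$ of $G-S$ to a vertex $z_K$. Finally, delete the loops and the edges with both ends in $S$, and keep one edge from each class of parallel edges. Then $B$ is a simple planar bipartite graph, with $S$ on one side and the vertices $z_\Delta$ and $z_K$ on the other.

Let $Z$ be the set of vertices of $B-S$ that have degree at least $3$ in $B$. If $Z\neq\emptyset$, then by Euler's formula the subgraph induced by $S\cup Z$ has at most $2(|S|+|Z|)-4$ edges. Therefore
\begin{equation}\label{eq:euler}
\sum_{z\in V(B)\setminus S}\bigl(\deg_B(z)-2\bigr)^+\le2|S|-4 .
\end{equation}
This also holds when $Z=\emptyset$, since $|S|\ge2$.

Let $a$ be the number of minimal discs $\Delta$ with $|S\cap\partial\Delta|=1$, and let $b$ be the number of pairs $(v,K)$ with $\mu(v,K)=2$. The boundary of every minimal disc meets $S$, so
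\[
\ex(S)=\sum_{\Delta}\bigl(\deg_B(z_\Delta)-2\bigr)^+-a .
\]
Moreover, $\mu(S,K)$ equals $\deg_B(z_K)$ plus the number of $v\in S$ with $\mu(v,K)=2$, so
\[
\sigma(S)\le\sum_K\bigl(\deg_B(z_K)-2\bigr)^++b .
\]
By the assumption of this case, each pair $(v,K)$ counted by $b$ gives a minimal disc $\Delta$ with $S\cap\partial\Delta=\{v\}$ and $\partial\Delta-v\subseteq K$. The disc determines the pair, hence $b\le a$. The lemma now follows from~\eqref{eq:euler}.

\paragraph{Case 2: some $v\in S$ has a private cycle $C$ with no minimal side.}\

Let $\Delta_1,\Delta_2$ be the sides of $C$. For $i\in\{1,2\}$, let $G_i$ be the subgraph of $G$ drawn in $\overline{\Delta_i}$, and set $\C_i=\C[G_i]$ and $S_i=S\cap V(G_i)$. Then $\C_i$ is an ear-closed family containing $C$, the set $S_i$ is a transversal of $\C_i$, and
\begin{equation}\label{eq:sizes}
|S_1|+|S_2|=|S|+1 .
\end{equation}
By Lemma~\ref{lem:discs}\ref{itm:empty}, each side of $C$ meets an edge of $G$, so both $G_1$ and $G_2$ have fewer edges than $G$. We write $\mu_i$, $\sigma_i$ and $\ex_i$ for the quantities of Definition~\ref{def:surplus} relative to $G_i$, $\C_i$ and $S_i$.

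\smallskip\noindent\emph{The excess.}
Every minimal disc of $\C$ is a face of $G$, and thus lies in $\Delta_1$ or in $\Delta_2$. We claim that $\M(\C_1)$ consists of $\Delta_2$ and of the minimal discs of $\C$ that lie in $\Delta_1$.

All of these are discs of $\C_1$ and faces of $G_1$, so they are minimal by Lemma~\ref{lem:discs}\ref{itm:empty}. Conversely, a cycle of $\C_1$ is disjoint from $\Delta_2$, so one of its sides contains $\Delta_2$. Its other side is an open set disjoint from $\Delta_2$. That side thus lies in $\Delta_1$, and it contains a minimal disc of $\C$. So every disc of $\C_1$ contains one of the listed discs, which proves the claim.

The symmetric statement holds for $\C_2$. In particular, the minimal discs of $\C_i$ are faces of $G_i$, and the induction hypothesis applies to $G_i$, $\C_i$ and $S_i$. Since $\Delta_2$ contributes $-1$ to $\ex_1(S_1)$ and $\Delta_1$ contributes $-1$ to $\ex_2(S_2)$, we get
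\begin{equation}\label{eq:excess}
\ex(S)=\ex_1(S_1)+\ex_2(S_2)+2 .
\end{equation}

\smallskip\noindent\emph{The surplus.}
Let $K$ be the component of $G-S$ that contains the path $C-v$. Any other component $K'$ is disjoint from $C$. It lies in some $\Delta_i$, and all edges incident with it belong to $G_i$. Hence $K'$ is a component of $G_i-S_i$, and $\mu(S,K')=\mu_i(S_i,K')$.

Let $K_i=K\cap G_i$. A path of $K$ from a vertex in $\Delta_i$ to $C-v$ stays in $G_i$ until it first meets $C$. So $K_i$ is connected, and it is the component of $G_i-S_i$ containing $C-v$. The cycle $C$ shows that
\[
\mu(v,K)=\mu_1(v,K_1)=\mu_2(v,K_2)=2 .
\]
Now let $u\in S_i\setminus\{v\}$, so that $u\in\Delta_i$. Every neighbor of $u$ in $K$ is a neighbor of $u$ in $G_i$ and belongs to $K_i$. If $u$ has a private cycle $C'$ with $C'-u\subseteq K$, then Lemma~\ref{lem:reroute} gives a private cycle $C''$ of $u$ in $G_i$ with the same edges at $u$, and thus $C''-u\subseteq K_i$. In all cases $\mu(u,K)\le\mu_i(u,K_i)$. Summing over $u\in S\setminus\{v\}$, we obtain
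\[
\mu(S,K)-2\le\bigl(\mu_1(S_1,K_1)-2\bigr)+\bigl(\mu_2(S_2,K_2)-2\bigr),
\]
where all three terms are non-negative. Adding the contributions of the other components gives
\begin{equation}\label{eq:surplus}
\sigma(S)\le\sigma_1(S_1)+\sigma_2(S_2).
\end{equation}

\smallskip
By \eqref{eq:excess}, \eqref{eq:surplus}, the induction hypothesis and \eqref{eq:sizes}, we conclude that
\[
\ex(S)+\sigma(S)\le(2|S_1|-4)+(2|S_2|-4)+2=2|S|-4 .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:refined}, and hence of Theorems~\ref{thm:digraph} and~\ref{thm:general}.

\section{Lower bounds: digraphs drawn around an axis}\label{sec:lower}

Both constructions of this section have $k$ special vertices, any two of which lie on a directed cycle avoiding the others. They are drawn in the plane so that the following observation applies.

\begin{observation}\label{obs:axis}
Let $D$ be a digraph drawn in the plane with straight arcs, so that the drawing meets the horizontal axis only in $k$ vertices $v_1,\dots,v_k$. Suppose that every arc above the axis goes strictly to the right and every arc below it goes strictly to the left. Then every directed cycle of $D$ contains at least two of $v_1,\dots,v_k$.
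\end{observation}

\begin{proof}
At a leftmost vertex of a directed cycle, the incoming arc goes to the left and the outgoing arc goes to the right. This vertex is incident with arcs on both sides of the axis, so it lies on the axis. The same holds for a rightmost vertex, which is a different vertex.
\end{proof}

In such a digraph, $\{v_2,\dots,v_k\}$ is a feedback vertex set. Giving value $\frac12$ to each $v_i$ and $0$ to all other vertices defines a fractional feedback vertex set.

\subsection{A weighted example: proof of Theorem~\ref{thm:lower}\ref{itm:weighted}}

Let $D_k$ have vertices $v_i=(i,0)$ for $1\le i\le k$, and $a_i=(i+\frac12,1)$ and $b_i=(i+\frac12,-1)$ for $1\le i\le k-1$. Its arcs are those of the directed cycles $v_ia_iv_{i+1}b_i$ for $1\le i\le k-1$, together with $a_ia_{i+1}$ and $b_{i+1}b_i$ for $1\le i\le k-2$ (see Figure~\ref{fig:Dk}). This digraph is the case $g=4$ of a construction of Dreyer, Pinlou and Valicov~\cite[Section~3.1]{DPV26}. We give weight $1$ to each $v_i$ and weight $k$ to all other vertices.

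\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=2,yscale=1.1,>=stealth,
  vtx/.style={circle,draw,inner sep=1pt,minimum size=15pt,font=\small}]
\foreach \i in {1,...,5}{\node[vtx,fill=gray!30] (v\i) at (\i,0) {$v_{\i}$};}
\foreach \i in {1,...,4}{
  \node[vtx] (a\i) at (\i+0.5,1) {$a_{\i}$};
  \node[vtx] (b\i) at (\i+0.5,-1) {$b_{\i}$};}
\foreach \i/\j in {1/2,2/3,3/4,4/5}{
  \draw[->] (v\i)--(a\i); \draw[->] (a\i)--(v\j);
  \draw[->] (v\j)--(b\i); \draw[->] (b\i)--(v\i);}
\foreach \i/\j in {1/2,2/3,3/4}{
  \draw[->] (a\i)--(a\j); \draw[->] (b\j)--(b\i);}
\end{tikzpicture}
\caption{The digraph $D_5$. The gray vertices have weight $1$ and the others have weight $5$.}\label{fig:Dk}
\end{figure}

The digraph $D_k$ is strongly connected. Its triangular faces are not directed, so its directed faces are the $k-1$ quadrilaterals $v_ia_iv_{i+1}b_i$ and the outer face. By Observation~\ref{obs:axis}, we have $\fv_w(D_k)\le k-1$ and $\fv^*_w(D_k)\le\frac k2$.

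A set of weight less than $k-1$ contains no vertex of weight $k$, and it misses two vertices $v_i$ and $v_j$ with $i<j$. It therefore misses the directed cycle $v_ia_i\dots a_{j-1}v_jb_{j-1}\dots b_i$. Thus $\fv_w(D_k)=k-1$. Theorem~\ref{thm:digraph} then gives $\fv_w^*(D_k)\ge(k-1)/(2-\frac2k)=\frac k2$. \qed

\subsection{Removing the weights: proof of Theorem~\ref{thm:lower}\ref{itm:unweighted}}

We replace the heavy vertices by many disjoint routes. Again let $v_i=(i,0)$ for $1\le i\le k$. For $1\le i<j\le k$ and $1\le\ell\le k-1$, let $R_{i,j}^{\ell}$ be the boundary of the rhombus with corners
\[
v_i,\qquad \left(\tfrac{i+j}{2},\ell\right),\qquad v_j,\qquad \left(\tfrac{i+j}{2},-\ell\right).
\]
The union of all these curves is a plane graph, whose vertices are the corners and the crossing points. Subdivide each of its edges $g$ times. Then orient the edges above the axis to the right, and the edges below it to the left. The resulting plane digraph $H$ has digirth at least $g$, and each $R_{i,j}^\ell$ is a directed cycle of $H$. By Observation~\ref{obs:axis}, we have $\fv(H)\le k-1$ and $\fv^*(H)\le\frac k2$.

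Let $X$ be a set of at most $k-2$ vertices. It misses two vertices $v_i$ and $v_j$ with $i<j$. The $k-1$ cycles $R_{i,j}^1,\dots,R_{i,j}^{k-1}$ pairwise meet only in $v_i$ and $v_j$, so $X$ misses one of them. Hence $\fv(H)=k-1$.

Finally, every vertex lies on at most two members of the list $R^1_{1,2},R^1_{2,3},\dots,R^1_{k-1,k},R^1_{1,k}$. Summing the constraints of these $k$ cycles gives $\fv^*(H)\ge\frac k2$. \qed

\section{Conclusion}

We have shown that the integrality gap of feedback vertex sets in planar digraphs is exactly $2$, and that the same upper bound holds for every ear-closed family of cycles. Since $\fv_w^*$ can be computed in polynomial time by linear programming, the value $\fv_w$ of a planar digraph can be estimated within a factor $2$ in polynomial time.

Unlike the proof of Theorem~\ref{thm:BY}, our proof does not give a polynomial-time algorithm that finds the set. When a transversal is decomposable, one would have to solve the problem again on one of its parts. That part may be almost as large as the whole instance, and the step may have to be repeated. We expect that this can be avoided.

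\begin{conjecture}
There is a polynomial-time algorithm that, given a planar digraph $D$ with non-negative rational weights $w$, finds a feedback vertex set of weight at most $2\fv^*_w(D)$.
\end{conjecture}

For particular undirected families, the best constant may be smaller than $2$. For odd cycles, $K_4$ has ratio $\frac32$. For all cycles without weights, the recent counterexamples to the Albertson--Berman conjecture give slightly more. For instance, the $31$-vertex triangulation of Jung~\cite{Jung26} has no induced forest on more than $15$ vertices, so $\tau\ge16$ and $\tau^*\le\frac{31}{3}$, and its ratio is at least $\frac{48}{31}$. In both cases we do not know whether the constant $2$ of Theorem~\ref{thm:general} can be lowered.

\end{document}
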